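\documentclass[11pt, a4paper]{amsart}

\usepackage{a4wide}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{enumitem}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cS}{\mathcal S}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Iterations in bounded dimension]{Iterations of the $\A^1$-chain connected components construction in bounded dimension}
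\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary field and for each $n \geq 2$, we write down an $\A^1$-connected surface in $\A^3$ on which the $\A^1$-chain connected components construction has to be iterated exactly $n$ times. We also construct a threefold, and a smooth fourfold, on whose field-valued points the iterations never stabilize. This answers a question of Balwe and Gupta. In the other direction, we prove stabilization for all $\A^1$-connected varieties, for field-valued points of curves, and for rational points of surfaces over an algebraically closed field.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field. By a \emph{sheaf} we mean a Nisnevich sheaf of sets on smooth $k$-schemes, and by a \emph{variety} a geometrically integral, separated $k$-scheme of finite type. Identifying naively $\A^1$-homotopic sections of a sheaf $\cF$ and sheafifying, one obtains its sheaf $\cS(\cF)$ of $\A^1$-chain connected components \cite{AM, BHS}. The iterates of $\cS$ compute the genuine $\A^1$-connected components over fields: Balwe, Rani and Sawant \cite[Theorem 1.1]{BRS} proved that
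\begin{equation}
\label{eqn formula}
\pi_0^{\A^1}(\cF)(K) = \varinjlim_n \cS^n(\cF)(K)
\end{equation}
whenever $K/k$ is finitely generated and separable.

For a proper scheme, the limit in \eqref{eqn formula} is reached at $n=1$ \cite[Theorem 3.9]{BHS}. In general there is no such bound. By \cite[Theorem 1.2]{BRS}, there are $\A^1$-connected sheaves that need any prescribed number of iterations. Gupta \cite{Gupta} replaced these sheaves by $\A^1$-connected quasi-affine complex varieties, the one with $\cS^n \neq \cS^{n+1}$ having dimension $n+1$. She also embedded them in smooth varieties with $\cS^n \neq \cS^{n+1}$. These examples leave open whether the dimension controls the number of iterations. Our first main result shows that it does not.

\begin{theorem}
\label{theorem connected}
Let $k$ be any field and let $n \geq 2$.
\begin{enumerate}[label=$(\alph*)$]
\item There is an $\A^1$-connected, geometrically integral, rational hypersurface $X_n \subset \A^3_k$ such that $\cS^n(X_n) = *$, while $\cS^{n-1}(X_n)(k(t))$ has more than one element. In particular, $\cS^i(X_n) \to \cS^{i+1}(X_n)$ is an isomorphism if and only if $i \geq n$.
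\item There is an $\A^1$-connected normal affine variety $Y_n$ of dimension $3$ such that $\cS^n(Y_n)(K) = *$ for all separable $K/k$, while $\cS^{n-1}(Y_n)(k(t))$ has more than one element.
\end{enumerate}
\end{theorem}

Balwe and Gupta \cite[Introduction]{BG} ask whether each variety $X$ admits an integer $n_X$ such that $\pi_0^{\A^1}(X)(K) = \cS^{n_X}(X)(K)$ for all $K/k$. They show that $n_X = 2$ works for smooth affine quadrics in characteristic $0$. Our second main result gives a negative answer over every field.

\begin{theorem}
\label{theorem infinite}
Over any field $k$ there exist a quasi-affine variety $X$ of dimension $3$, a smooth quasi-affine variety $M$ of dimension $4$, and finite separable extensions $k_n/k$, such that neither of the maps
\[
\cS^n(X)(K) \to \cS^{n+1}(X)(K), \qquad \cS^n(M)(K) \to \cS^{n+1}(M)(K)
\]
is injective for any $n \geq 0$ and any separable $K/k_n$. If $k$ is algebraically closed, or is not algebraic over a finite field, one can take $k_n = k$ for all $n$.
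\end{theorem}

Smooth affine examples exist as well (Remark \ref{remark affine}). Our last result limits how far these two theorems can be improved.

\begin{theorem}
\label{theorem stabilization}
Let $X$ be a separated scheme of finite type over $k$.
\begin{enumerate}[label=$(\alph*)$]
\item If $X$ is $\A^1$-connected, then $\cS^N(X) = *$ for some $N$.
\item If $\dim X \leq 1$, then $\pi_0^{\A^1}(X)(K) = \cS(X)(K)$ for all separable $K/k$. If moreover $X$ is $\A^1$-connected, then $\cS^2(X) = *$.
\item If $\dim X \leq 2$ and $k$ is algebraically closed, then $\pi_0^{\A^1}(X)(k) = \cS^N(X)(k)$ for some $N$.
\end{enumerate}
\end{theorem}

Thus the sequence in Theorem \ref{theorem connected}$(a)$ cannot be replaced by a single $\A^1$-connected variety, nor by a sequence of curves. Over an algebraically closed field, $3$ is the least dimension in which the sets $\cS^n(X)(k)$ can fail to stabilize.

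The two constructions work differently. The variety $X_n$ carries a function $w$, and two points with different values of $w$ can be identified at stage $i < n$ only if both values are $\ell^{n-i}$-th powers, for a fixed integer $\ell$. The threefold $X$ is a family of ruled surfaces, glued to itself so that a component of a degenerate fibre of one member becomes a section of another. Each iteration then contracts the next members along the resulting chain.

Three devices are borrowed from Balwe, Hogadi and Sawant \cite[Section 4]{BHS}, and also appear in \cite{Gupta}. They are pinching a cylinder along a cover of a rational curve, removing points to break affine lines, and realizing a singular variety as a fibre of a map from a smooth variety to an $\A^1$-rigid one.

\section{Field-valued points of \texorpdfstring{$\cS^n(X)$}{Sn(X)}}

From now on, the fields on which we evaluate sheaves are separable extensions of $k$. Sheaves are extended to limits of smooth schemes by taking colimits, so \eqref{eqn formula} holds for all such fields. For a closed point $p$ of $\A^1_K = \Spec K[t]$, let $\cO_p$ be the henselian local ring at $p$ and $K_p$ its fraction field.

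Let $X$ be a separated $k$-scheme of finite type. The map $X \to \cS^n(X)$ is surjective on sections over fields and over the rings $\cO_p$. We write $x \sim_n y$ if $x, y \in X(K)$ agree in $\cS^n(X)(K)$. We view $X(\cO_p)$ as a subset of $X(K_p)$, and we write $\bar g$ for the value of $g \in X(\cO_p)$ at the closed point.

The following is a local form of the ghost homotopies of \cite{BHS, BS}. The two lemmas after it restate arguments from \cite[Section 2]{BRS} and \cite[Section 2]{BG}.

\begin{definition}
An \emph{$n$-path} in $X$ over $K$ consists of a point $f \in X(K(t))$ and points $g_p \in X(\cO_p)$, one for each closed point $p$ of $\A^1_K$, such that $g_p \sim_n f$ over $K_p$ for all $p$, and $g_p = f$ for all but finitely many $p$. Its \emph{ends} are $\bar g_0, \bar g_1 \in X(K)$.
\end{definition}

\begin{lemma}
\label{lemma gluing}
Let $\cF$ be a sheaf and $Z$ a finite set of closed points of $\A^1_K$. Suppose that $f \in \cF(\A^1_K \setminus Z)$ and $g_p \in \cF(\cO_p)$ agree in $\cF(K_p)$ for each $p \in Z$. Then they are the restrictions of a section $h \in \cF(\A^1_K)$. The image of $h$ in $\cS(\cF)(\A^1_K)$ is the constant section $h(0)$.
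\end{lemma}

\begin{proof}
We add the points of $Z$ one at a time. The section $g_p$ is defined on a connected Nisnevich neighbourhood $(V,p)$ of $p$, and it agrees with $f$ on a dense open subset of the curve $V$. After removing finitely many points from $V$, this subset is $V \setminus \{p\}$. Then $V$ and $\A^1_K \setminus Z$ form an elementary Nisnevich cover of $(\A^1_K \setminus Z) \cup \{p\}$, and the sections glue. For the last assertion, use the homotopy $h(\tau t)$.
\end{proof}

\begin{lemma}
\label{lemma paths}
\begin{enumerate}[label=$(\alph*)$]
\item The equivalence relation $\sim_{n+1}$ on $X(K)$ is generated by the pairs of ends of $n$-paths. For any $n$-path, $f \sim_{n+1} \bar g_0$ over $K(t)$.
\item If $g \in X(\cO_0)$ and $c \in X(K)$ satisfy $g \sim_n c$ over $K_0$, then $\bar g \sim_{n+1} c$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lemma gluing}, an $n$-path gives a section $h \in \cS^n(X)(\A^1_K)$ whose generic value and values at $0,1$ are the classes of $f, \bar g_0, \bar g_1$. This section becomes constant in $\cS^{n+1}(X)$. Conversely, any section $h$ lifts to $X$ over a dense open subset and over $\cO_p$ for each remaining $p$, so it comes from an $n$-path. Also, any two points $x \sim_n y$ are the ends of the $n$-path with $g_0 = x$ and all other terms equal to $y$. This proves $(a)$. For $(b)$, take $g_0 = g$ and all other terms equal to $c$.
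\end{proof}

By Lemma \ref{lemma gluing}, a path with $g_p = f$ for every $p$ is just a morphism $\A^1_K \to X$.

\section{Proof of Theorem \ref{theorem connected}}

Fix $n \geq 2$ and an integer $\ell \geq 3$ invertible in $k$. Put
\[
C = \A^1_k \setminus \{0,1\}, \qquad \rho(z) = z + \frac{1}{z^\ell (1-z)^\ell}.
\]
The function $\rho$ has poles of orders $\ell, \ell, 1$ at $0, 1, \infty$, and it defines a finite morphism $C \to \A^1_k$.

\begin{lemma}
\label{lemma rho}
\begin{enumerate}[label=$(\alph*)$]
\item Every element of $K_p$ of negative valuation lies in $\rho(C(K_p))$.
\item For $p \in \{0,1\}$ and $a \in K$, we have $\rho(t) + a = u^\ell$ for some $u \in K_p$ of valuation $-1$.
\item Let $\xi \in C(K(t))$. If $\ell$ divides the orders of $\xi$ and $1 - \xi$ at every closed point of $\A^1_K$, then $\xi \in K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts $(a)$ and $(b)$ follow from Hensel's lemma, since $\rho \colon \PP^1 \to \PP^1$ is \'etale at the rational point $\infty$, and $t^\ell(1-t)^\ell(\rho(t)+a)$ takes the value $1$ at $0$ and $1$.

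In $(c)$, we can write $\xi = c_1 \xi_1^\ell$ and $1 - \xi = c_2 \xi_2^\ell$ with $c_i \in K^\times$. Then $(\xi_1, \xi_2)$ is a $K(t)$-point of a smooth plane curve of degree $\ell$. This curve has positive genus, so the point is constant.
\end{proof}

In the plane $\A^2 = \Spec k[w,s]$, consider the closed curves
\[
\Gamma_j = \{ w = \rho(s)^{\ell^j} \} \cong C \quad (1 \leq j \leq n-2), \qquad \Gamma_{n-1} = \{ w = s^{\ell^{n-1}} \} \cong \A^1 .
\]
Their union $\Gamma$ is the zero scheme of
\[
P = \bigl(s^{\ell^{n-1}} - w\bigr) \prod_{j=1}^{n-2} \Bigl( \bigl(1 + s^{\ell+1}(1-s)^\ell\bigr)^{\ell^j} - w \bigl(s(1-s)\bigr)^{\ell^{j+1}} \Bigr).
\]
As a polynomial in $s$, $P$ has leading coefficient $\pm 1$. It is separable over $k(w)$, because the $\Gamma_j$ are the graphs of distinct functions whose pole orders at $\infty$ are invertible in $k$.

We treat both parts of the theorem together. For part $(a)$, let $E = \Spec k$, with the function $a = 0$. For part $(b)$, let $E$ be the affine Fermat curve $a^\ell + c^\ell = 1$, with the function $a$. In both cases $E(K(t)) = E(K)$, and $E$ has a $k$-point $e_0$ with $a(e_0) = 0$. Let $H = C \times E$, with the function $w = \rho(z) + a$. We regard $H \times \A^1$ as a scheme over $\A^2$ via $(h,s) \mapsto (w(h), s)$.

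\begin{definition}
A \emph{model} is a variety $V$ with a morphism $(w,s) \colon V \to \A^2$, together with morphisms $\nu \colon H \times \A^1 \to V$ and $\iota \colon \Gamma \to V$ over $\A^2$, such that:
\begin{enumerate}[label=(M\arabic*)]
\item $\nu$ is an isomorphism over $\A^2 \setminus \Gamma$;
\item $\nu = \iota \circ (w,s)$ over $\Gamma$;
\item $v \sim_1 \iota(w(v), s(v))$ for every field-valued point $v$ of $V$ over $\Gamma$.
\end{enumerate}
The base point of a model is $o = \iota(0,0) \in \iota(\Gamma_{n-1})$.
\end{definition}

\begin{proposition}
\label{proposition powers}
Let $V$ be a model and let $0 \leq i \leq n-1$. If $v \sim_i v'$ in $V(K)$, then either $w(v) = w(v')$, or both $w(v)$ and $w(v')$ are $\ell^{n-i}$-th powers in $K$.
\end{proposition}

\begin{proof}
We use induction on $i$, for all fields at once. The case $i=0$ is clear. Assume the statement for some $i \leq n-2$, and put $m = \ell^{n-i-1}$. The conclusion defines an equivalence relation, so it suffices to verify it for the ends of an $i$-path $(f, (g_p))$. Let $\varphi = w(f) \in K(t)$. For each $p$, the induction hypothesis says that
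\begin{equation}
\label{eqn alternative}
w(g_p) = \varphi, \quad \text{or both $w(g_p)$ and $\varphi$ are $\ell m$-th powers in $K_p$.}
\end{equation}

Suppose that $\varphi$ is an $m$-th power in $K(t)$. Then each $w(g_p)$ is an $m$-th power in $K_p$, hence in $\cO_p$. So $w(\bar g_0)$ and $w(\bar g_1)$ are $m$-th powers, as required.

Suppose now that $\varphi$ is not an $m$-th power. By (M1), either $f$ lifts to $H \times \A^1$ or it lies over some $\Gamma_j$. In the latter case $\ell^j < m$. As $E(K(t)) = E(K)$, in both cases we have
\[
\varphi = \rho(\xi)^d + a, \qquad \xi \in C(K(t)), \quad a \in K, \quad \ell d \mid m .
\]
Let $p$ be a closed point at which $\xi$ or $1-\xi$ has order $\pm e$, with $e > 0$. Then $\varphi$ has a pole at $p$, of order $de$ or $\ell d e$. Since $w(g_p) \in \cO_p$, the second alternative in \eqref{eqn alternative} holds. So this order is divisible by $\ell m$, hence by $\ell^2 d$, and therefore $\ell \mid e$.

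Lemma \ref{lemma rho}$(c)$ now shows that $\varphi \in K$. As it is not an $m$-th power in $K$, it is not one in $K_0$ or $K_1$. Thus $w(g_0) = \varphi$ and $w(g_1) = \varphi$ by \eqref{eqn alternative}, and the two ends have the same value of $w$.
\end{proof}

\begin{proposition}
\label{proposition contraction}
Let $V$ be a model.
\begin{enumerate}[label=$(\alph*)$]
\item For $1 \leq j \leq n-1$, we have $\iota|_{\Gamma_j} = o$ in $\cS^{n-j}(V)(\Gamma_j)$.
\item For $e \in E(K)$, the morphism $t \mapsto \nu((t,e),0)$ equals $o$ in $\cS^n(V)(C_K)$.
\item $\cS^n(V)(K) = *$ for every $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $u \in K_p$ have negative valuation, and let $w_0 = u^{\ell^j}$ with $1 \leq j \leq n-1$. By Lemma \ref{lemma rho}$(a)$, both $\Gamma_j$ and $H$ have $K_p$-points with $w = w_0$. For any such point $h$ of $H$, the line $s \mapsto \nu(h,s)$ passes through $\iota(w_0,s)$ for all $(w_0,s) \in \Gamma(K_p)$, by (M2). Consequently:
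\begin{itemize}
\item[$(\ast)$] every point of $\nu((H \times \A^1)(K_p))$ or $\iota(\Gamma(K_p))$ with $w = u^{\ell^j}$ is $\sim_1$-equivalent to a point of $\iota(\Gamma_j(K_p))$.
\end{itemize}

We prove $(a)$ by descending induction on $j$. It holds for $j = n-1$ because $\Gamma_{n-1} \cong \A^1$. For $j \leq n-2$, identify $\iota|_{\Gamma_j}$ with the morphism $f \colon C \to V$, $t \mapsto \iota(\rho(t)^{\ell^j}, t)$. At $p = 0$ and $p = 1$, Lemma \ref{lemma rho}$(b)$ gives $w(f) = u^{\ell^{j+1}}$ with $u$ of valuation $-1$. By $(\ast)$ and the induction hypothesis, $f \sim_{n-j-1} o$ over the fraction field of $\cO_p$. Now apply Lemma \ref{lemma gluing} to $\cS^{n-j-1}(V)$, with $Z = \{0,1\}$ and $g_0 = g_1 = o$. It shows that $f = o$ in $\cS^{n-j}(V)(C)$.

In $(b)$, the morphism in question has $w = \rho(t) + a(e)$, which is of the form $u^\ell$ at $p = 0, 1$. By $(\ast)$ and $(a)$, the morphism is $\sim_{n-1}$-equivalent to $o$ over $K_0$ and $K_1$. Lemma \ref{lemma gluing} applies again.

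Finally, by (M1) and (M3), every $K$-point of $V$ is $\sim_1$-equivalent to a point $\nu(h,0)$ or to a point of some $\iota(\Gamma_j(K))$. So $(c)$ follows from $(a)$ and $(b)$.
\end{proof}

It remains to construct models.

\begin{lemma}
\label{lemma surface}
Let $E = \Spec k$. The hypersurface $X_n \subset \Spec k[w,s,y]$ given by
\[
(wP - y)\, y^\ell\, (P - y)^\ell = P^{2\ell+1}
\]
is a rational variety and a model. Moreover, $\cS^n(X_n) = *$.
\end{lemma}

\begin{proof}
Where $P \neq 0$, the substitution $z = y/P$ turns the equation into
\begin{equation}
\label{eqn z}
(w - z) z^\ell (1-z)^\ell = 1,
\end{equation}
which says that $z \in C$ and $w = \rho(z)$. Where $P = 0$, the equation becomes $y^{2\ell+1} = 0$. Hence the morphisms
\[
\nu(z,s) = \bigl(\rho(z),\, s,\, z P(\rho(z), s)\bigr), \qquad \iota(w,s) = (w,s,0)
\]
satisfy (M1)--(M3). Up to sign, the equation is monic in $y$, so $X_n$ is flat over $\A^2$. Thus $\{P \neq 0\}$ is schematically dense in $X_n$. This set is open in $C \times \A^1$, so $X_n$ is geometrically integral and rational.

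Let $v \colon U \to X_n$ be a morphism with $U$ smooth and irreducible. If $P$ vanishes on $U$, then $v$ factors through some $\iota|_{\Gamma_j}$. Otherwise $z = y/P$ is a rational function on $U$ satisfying \eqref{eqn z}. It is regular because $U$ is normal, so $v = \nu(z,s)$, which is naively homotopic to $\nu(z,0)$. In both cases, Proposition \ref{proposition contraction} shows that $v = o$ in $\cS^n(X_n)(U)$.
\end{proof}

\begin{lemma}
\label{lemma normal}
Let $E$ be the Fermat curve. Then there is a normal affine model $Y_n$ of dimension $3$.
\end{lemma}

\begin{proof}
The ring $k[H]$ is normal, and it is finite over the polynomial ring $k[w,a]$. Let $\lambda$ be a variable of degree $1$, and let $R$ be the integral closure of the polynomial ring $k[w, \lambda, \lambda a]$ in $k(H)(\lambda)$. Then $R$ is finite over $k[w,\lambda,\lambda a]$, it is a graded subring of $k[H][\lambda]$, and $R[\lambda^{-1}] = k[H][\lambda^{\pm 1}]$.

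We claim that $R_0 = k[w]$. Setting $\lambda = 0$ in an integral equation shows that $R_0$ is integral over $k[w]$. So it suffices to show that $k(w)$ is algebraically closed in $k(H)$. The field $k(H)$ is obtained from $k(w,z)$ by adjoining an $\ell$-th root of $1 - (w - \rho(z))^\ell$. Over $\overline{k(w)}$, this function of $z$ has a simple zero at each root of $\rho(z) = w-1$, because $\rho$ is separable. By Eisenstein's criterion, $k(H) \otimes_{k(w)} \overline{k(w)}$ is a field. This proves the claim.

Put $Y_n = \Spec R[s]/(P - \lambda)$. It is finite and flat over $\Spec R$, so it satisfies Serre's condition $S_2$, and $\lambda$ is not a zero divisor on it. Its open subset $\{\lambda \neq 0\}$ is the smooth variety $\{P \neq 0\} \subset H \times \A^1$. Hence $Y_n$ is a variety of dimension $3$.

A generic point of $\{\lambda = 0\} \subset Y_n$ lies over the generic point of $\{\lambda = 0\} \subset \Spec k[w,\lambda,\lambda a]$. So $w$ is transcendental over $k$ at such a point. As $P$ is separable over $k(w)$, the morphism $Y_n \to \Spec R$ is \'etale there. Thus $Y_n$ is regular in codimension $1$, and hence normal.

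Define $\nu$ by the homomorphism $R[s] \subset k[H][\lambda,s] \to k[H][s]$, $\lambda \mapsto P$. Define $\iota$ by the projection $R \to R_0 = k[w]$. We have already checked (M1). Condition (M2) holds because $\nu^*$ sends homogeneous elements of $R$ of positive degree to multiples of $P$. The preimage of $\Gamma$ in $Y_n$ has coordinate ring $R[s]/(P,\lambda)$. If $s$ is given degree $0$, this ring is nonnegatively graded with degree zero part $k[\Gamma]$. The grading gives a naive homotopy from $\iota \circ (w,s)$ to the identity of this preimage, which proves (M3).
\end{proof}

\subsection*{Proof of Theorem \ref{theorem connected}}
Let $V$ be $X_n$ or $Y_n$. By Proposition \ref{proposition contraction} and \eqref{eqn formula}, the sheaves $\cS^n(V)$ and $\pi_0^{\A^1}(V)$ are trivial on fields. Triviality of the latter on fields implies that $V$ is $\A^1$-connected \cite[Lemma 6.1.3]{Morel}. Lemma \ref{lemma surface} gives $\cS^n(X_n) = *$.

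The point $\nu((t,e_0),0) \in V(k(t))$ has $w = \rho(t)$. This differs from $w(o) = 0$, and it is not an $\ell$-th power because its pole at $\infty$ is simple. By Proposition \ref{proposition powers}, this point is not $\sim_{n-1}$-equivalent to $o$. The last assertion of $(a)$ follows, since if one of the maps $\cS^i(X_n) \to \cS^{i+1}(X_n)$ is an isomorphism, so are all later ones. \qed

\section{Proof of Theorem \ref{theorem infinite}}

We first choose an \'etale endomorphism $\sigma$ of the scheme $\Gm$. If $k$ is not algebraic over a finite field, take $\sigma(s) = \mu s$ with $\mu \in k^\times$ of infinite order. Otherwise take $\sigma(s) = s^q$ for a prime $q$ invertible in $k$.

The \emph{level} of $c \in K^\times$ is the least $m \geq 0$ with $\sigma^m(c) = 1$, or $\infty$ if there is none. Elements of finite level are algebraic over $k$. An element of level $m$ is given by $\mu^{-m}$ in the first case, and by a primitive $q^m$-th root of unity in the second. Let $k_n$ be the field generated over $k$ by an element of level $n+1$.

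Consider the smooth affine threefold
\[
Q = \{ (x,y,s,b) \in \A^3 \times \Gm : xy = s(\sigma(s) - b) \}.
\]
Let $D = \A^1 \times \Gm$, and define closed immersions $\alpha, \beta \colon D \to Q$ by
\[
\alpha(u,c) = (u,0,0,c), \qquad \beta(u,c) = (0,u,c,\sigma(c)).
\]
Their images are disjoint smooth divisors. We identify them by forming the pinching \cite{Ferrand}
\[
\overline X = \Spec A, \qquad A = \{ \phi \in k[Q] : \alpha^* \phi = \beta^* \phi \}.
\]
If $\epsilon \in k[Q]$ satisfies $\alpha^*\epsilon = 1$ and $\beta^* \epsilon = 0$, then $k[Q] = A + A\epsilon$. So $\overline X$ is an affine variety and $\pi \colon Q \to \overline X$ is finite. The morphism $\pi$ is an isomorphism outside a closed copy of $D$, whose preimage is $\alpha(D) \sqcup \beta(D)$.

Now put
\[
X = \overline X \setminus \pi\bigl(\{(b-1)x = 1\}\bigr), \qquad T = \{ (u,c) \in D : (c-1)u \neq 1 \}.
\]
Then $Q^\circ = \pi^{-1}(X)$ is obtained from $Q$ by removing $\{(b-1)x = 1\}$ and $\beta(D \setminus T)$, and $(x,b)$ defines a morphism $Q^\circ \to T$. For $(u,c) \in T(K)$, we write $[u,c]$ for the point $\pi\alpha(u,c) = \pi\beta(u,c)$ of $X(K)$. Set $o = [0,1]$.

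Every $v \in X(K)$ has a unique lift to $Q^\circ \setminus \beta(T)$. Let $r(v) \in T(K)$ be the value of $(x,b)$ on this lift, and define the \emph{level} of $v$ to be that of the second coordinate of $r(v)$. The map $r$ commutes with field extensions, but it is not a morphism of schemes.

The fibre of $Q^\circ \setminus \beta(T) \to T$ over $(u,c)$ is an affine line through $\alpha(u,c)$. If $u \neq 0$, it has coordinate $s$. If $u = 0$, it lies in $\{s = 0\}$ and has coordinate $y$. Hence
\begin{equation}
\label{eqn retraction}
r(v) = (u,c) \quad \Longrightarrow \quad v \sim_1 [u,c].
\end{equation}

\begin{proposition}
\label{proposition levels}
If $v \sim_n v'$ in $X(K)$, then either $r(v) = r(v')$, or both $v$ and $v'$ have level at most $n$.
\end{proposition}

\begin{proof}
The case $n = 0$ is clear. Assume the statement for $n$ and all fields, and let $(f,(g_p))$ be an $n$-path over $K$. Since $\pi$ is finite, the lift of $g_p \in X(K_p)$ to $Q^\circ \setminus \beta(T)$ extends to a point $G_p \in Q^\circ(\cO_p)$. Write $r(f) = (u,c)$.

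Suppose that $f$ has level at most $n$. Then so does $b(G_p)$, by the induction hypothesis, and hence so does $b(\bar G_p)$. Let $p \in \{0,1\}$. If $\bar G_p \notin \beta(T)$, then $\bar g_p$ has level at most $n$. If $\bar G_p = \beta(u',c')$, then $r(\bar g_p) = (u',c')$ and $\sigma(c') = b(\bar G_p)$. In either case $\bar g_p$ has level at most $n+1$.

Suppose that $f$ has level greater than $n$. Then $r(g_p) = (u,c)$ for all $p$, so $(u,c) \in T(\cO_p)$ for all $p$. This means that $(u,c) \in T(K[t])$. The polynomials $c$ and $1 - (c-1)u$ are units, and $c \neq 1$. Therefore $u, c \in K$. If $u \neq 0$, then $x(\bar G_p) \neq 0$. If $u = 0$, then $s(G_p) = 0$. In neither case does $\bar G_p$ lie in $\beta(T)$. Hence $r(\bar g_0) = (u,c) = r(\bar g_1)$.

The statement for $n+1$ now follows from Lemma \ref{lemma paths}$(a)$.
\end{proof}

\begin{proposition}
\label{proposition collapse}
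If $(u,c) \in T(K)$ and $c$ has finite level $n \geq 2$, then $[u,c] \sim_n o$. The same holds for $n = 1$ if $u$ is transcendental over $k$.
\end{proposition}

\begin{proof}
Let $n=1$ and let $u$ be transcendental. Consider the morphism
\[
\A^1_K \to Q, \qquad s \mapsto \bigl( s(\sigma(s)-1)/u,\ u,\ s,\ 1 \bigr).
\]
It avoids $\{(b-1)x = 1\}$. It meets $\beta(D)$ only in points $\beta(u,c')$ with $c'$ algebraic over $k$, and these lie in $\beta(T)$. So it lands in $Q^\circ$. It joins $\beta(u,c)$ to $(0,u,0,1)$, and \eqref{eqn retraction} gives $[u,c] \sim_1 o$.

Now let $n \geq 2$, and put $b = \sigma(c)$, which has level $n-1$. As $c$ is a simple root of the polynomial $s(\sigma(s) - b)$, there is $s(t) \in \cO_0$ with $s(0) = c$ and $s(t)(\sigma(s(t)) - b) = tu$. The point $G = (t,u,s(t),b) \in Q(\cO_0)$ specializes to $\beta(u,c)$, so it lies in $Q^\circ(\cO_0)$. Over $K_0$ we have
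\[
\pi(G) \sim_1 [t,b] \sim_{n-1} o,
\]
by \eqref{eqn retraction} and induction, since $t$ is transcendental over $k$. Lemma \ref{lemma paths}$(b)$ gives $[u,c] \sim_n o$.
\end{proof}

The next lemma is a version of \cite[Lemma 4.4]{BHS} in which the dimension goes up by only one.

\begin{lemma}
\label{lemma embedding}
There exist a smooth quasi-affine variety $M$ of dimension $4$ and a morphism $\psi \colon M \to \Gm^d$, for some $d$, with $\psi^{-1}(1) \cong X$.
\end{lemma}

\begin{proof}
The variety $\overline X$ is smooth outside $D$. Along $D$ it is obtained by gluing two smooth divisors, so its completed local rings there, over $\bar k$, have the form $\bar k[[z_1,z_2,z_3,z_4]]/(z_1z_2)$. It follows that $\Omega = \Omega_{A/k}$ has projective dimension at most $1$, and that $\Ext^1_A(\Omega, A)$ is an invertible $k[D]$-module. This module is cyclic, as $\operatorname{Pic} D = 0$.

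Following Serre, we use a generator to form an extension
\[
0 \to A \to \cE \to \Omega \to 0 .
\]
The long exact sequence gives $\Ext^1_A(\cE, A) = 0$. Since $\cE$ has projective dimension at most $1$, it is projective, of rank $4$.

Embed $\overline X$ as a closed subscheme of $\A^{N-1} \times \{0\} \subset \A^N$, with ideal $I = (f_1, \ldots, f_d)$. Lift the differentials of the first $N-1$ coordinates from $\Omega$ to $\cE$, and send that of the last coordinate to $1 \in A \subset \cE$. This gives a surjection $A^N \to \cE$ lifting the natural map $A^N \to \Omega$. Its kernel $\cN$ is a direct summand of $A^N$ of rank $N-4$, contained in the image of the differential $I/I^2 \to A^N$.

A finite projective module on a closed subscheme of an affine scheme extends to an affine \'etale neighbourhood \cite[Tag 07M5]{Stacks}. So there exist an \'etale morphism $\Spec B \to \A^N$ with $B/IB = A$, and a finite projective $B$-module $\cN'$ extending $\cN$. By projectivity, the map $\cN' \to \cN \subset A^N$ lifts through the differential to a map $\theta \colon \cN' \to IB$. The zero scheme $W$ of $\theta$ contains $\overline X$. Near any point of $\overline X$, it is cut out by $N-4$ functions with independent differentials. So $W$ is smooth of dimension $4$ along $\overline X$.

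From the smooth locus of $W$, remove the closed set $\overline X \setminus X$ and the zeros of the functions $1+f_i$. Let $M$ be the connected component of what remains that contains $X$. It has a $k$-point, so it is geometrically integral. Take $\psi = (1+f_1, \ldots, 1+f_d)$.
\end{proof}

\subsection*{Proof of Theorem \ref{theorem infinite}}
We first check that the relations $\sim_n$ for $M$ restrict to those for $X$. Since $\Gm^d$ is $\A^1$-invariant, $\psi$ factors through every $\cS^n(M)$. So a point of $M$ equivalent to a point of $X$ lies in $X$. By Lemma \ref{lemma paths}$(a)$, an $n$-path in $M$ with one end in $X$ has all its terms in $X$. By induction on $n$ it is an $n$-path in $X$, and the claim follows. It therefore suffices to treat $X$.

For $n = 0$, the distinct points $[0,1]$ and $[1,1]$ lie on the line $u \mapsto [u,1]$. For $n \geq 1$, let $c \in k_n \subset K$ have level $n+1$. Then $[0,c] \sim_{n+1} o$ by Proposition \ref{proposition collapse}, and $[0,c] \not\sim_n o$ by Proposition \ref{proposition levels}. \qed

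\begin{remark}
\label{remark affine}
Jouanolou's trick gives a smooth affine variety $M'$ that is a torsor under a vector bundle on $M$. A morphism from an affine scheme to $M$ lifts to $M'$, and any two lifts are naively homotopic. Hence $\cS(M') \cong \cS(M)$, and the iterations do not stabilize on the field-valued points of $M'$ either.
\end{remark}

\begin{remark}
Let $Z_n \subset X$ be the image of the part of $Q^\circ$ where $b$ has level at most $n$. This is a reducible surface for $n \geq 1$. The lines and arcs used above join each of its points to $o$ without leaving it; for points of level $1$, use the arc $G$ and the line $u \mapsto [u,1]$. So $Z_n$ is $\A^1$-connected. It contains $[0,c]$ for $c$ of level $n+1$, and so $\cS^n(Z_n)(k_n) \neq *$. Thus, if reducible quasi-affine surfaces are allowed, arbitrarily many iterations are needed in dimension $2$ already on complex points, which is the setting of \cite{Gupta}.
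\end{remark}

\section{Proof of Theorem \ref{theorem stabilization}}

The following lemma is essentially \cite[Theorem 3.2]{Sawant}, and its method goes back to \cite[Section 6.1]{Morel}. We give the argument so as to cover every base field.

\begin{lemma}
\label{lemma Gabber}
If a sheaf $\cF$ satisfies $\cF(K) = *$ for all $K$, then $\cS(\cF) = *$.
\end{lemma}

\begin{proof}
Let $\cF(k) = \{o\}$, and let $v \in \cF(U)$ with $U$ smooth and irreducible. Then $v = o$ outside a proper closed subset $Z$. We use Gabber's presentation lemma (\cite[Theorem 3.1.1]{CHK}, and \cite{HK} for finite $k$). Zariski locally on $U$, it gives an \'etale morphism $\phi \colon U \to \A^1_B$, with $B$ smooth, such that $\phi|_Z$ is a closed immersion, $\phi^{-1}(\phi(Z)) = Z$, and $Z$ is finite over $B$.

Then $U$ and $\PP^1_B \setminus \phi(Z)$ form an elementary Nisnevich cover of $\PP^1_B$, so $v$ and $o$ glue to a section over $\PP^1_B$. If $a$ is the $\A^1$-coordinate of $\phi$, then $[\tau a + 1 - \tau : \tau]$ is a naive homotopy over $B$ between $\phi$ and $\infty$. It yields a naive homotopy between $v$ and $o$.
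\end{proof}

\subsection*{Proof of Theorem \ref{theorem stabilization}$(a)$}
By \eqref{eqn formula}, $X$ has a $k$-point $o$, and every field-valued point is $\sim_n$-equivalent to $o$ for some $n$. We show by noetherian induction that, for each closed $Z \subset X$, one value of $n$ works for all field-valued points of $Z$.

We may assume that $Z$ is integral and that its points with separable residue field are dense. The ring of an affine open subset of $Z$ then embeds in a product of separable extensions of $k$, so it stays reduced after every finite extension of $k$. Thus $k(Z)/k$ is separable, and the generic point of $Z$ is $\sim_n$-equivalent to $o$ for some $n$. This equality in $\cS^n(X)$ holds over a smooth dense open subset of $Z$, and the induction hypothesis applies to the complement.

So some $\cS^n(X)$ is trivial on all fields, and $\cS^{n+1}(X) = *$ by Lemma \ref{lemma Gabber}. \qed

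\subsection*{Proof of Theorem \ref{theorem stabilization}$(b)$}
It suffices to show that the ends of every $1$-path are $\sim_1$-equivalent. Indeed, Lemma \ref{lemma paths} then shows that all the relations $\sim_n$ with $n \geq 1$ coincide, and the second assertion follows from Lemma \ref{lemma Gabber}.

Fix $K$. Let $B$ denote a one-dimensional component of the normalization of $X_K$, and $\overline B$ its regular compactification. Call $B$ a \emph{line} if it is isomorphic to $\A^1_K$ or $\PP^1_K$. The $K$-points of a line all map to one $\sim_1$-class $[B]$.

A nonconstant morphism $\A^1_L \to X$, with $L/K$ separable, lifts to some $B$. We claim that this $B$ is a line if $\overline B(K) \neq \emptyset$. The curve $\overline B_L$ is regular, connected and dominated by $\PP^1_L$. So it is $\PP^1_L$ by L\"uroth's theorem, and hence $\overline B \cong \PP^1_K$. The reduced scheme $(\overline B \setminus B)_L$ is contained in the image of the $L$-point $\infty$, which proves the claim.

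Next, let $p \in \{0,1\}$, and let $g, g' \in X(\cO_p)$ be $\sim_1$-equivalent over $K_p$. We claim that $\bar g \sim_1 \bar g'$. If $g \neq g'$, join them by a chain of nonconstant naive homotopies, lifting to $B_1, \ldots, B_m$. Each $\overline B_i$ has a $K_p$-point, hence a $K$-point, so $B_i$ is a line. If $B_i \neq B_{i+1}$, the common end of the two homotopies is supported at a closed point of $X_K$. Its lifts are then $K$-points, as $K$ is algebraically closed in $K_p$. So $[B_i] = [B_{i+1}]$. The lifts of $g$ to $B_1$ and of $g'$ to $B_m$ extend over $\cO_p$, since normalization is finite. Hence $\bar g \in [B_1]$ and $\bar g' \in [B_m]$, which proves the claim.

Now let $(f,(g_p))$ be a $1$-path. If $g_p = f$ for all $p$, it is a naive homotopy. Otherwise, $f$ lies on a nonconstant naive homotopy over some $K_p$. If $f \notin X(K)$, then $f$ is supported at the generic point of some $B$, and the homotopy lifts to that $B$. As $\overline B$ has a $K(t)$-point, it has a $K$-point, so $B$ is a line. Whether or not $f \in X(K)$, we conclude that $f \sim_1 c$ for some $c \in X(K)$. By the previous paragraph, $\bar g_0 \sim_1 c \sim_1 \bar g_1$. \qed

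\medskip

For the rest of the proof, $k$ is algebraically closed. Call a point $z$ of the scheme $X$ \emph{$n$-trivial} if some field-valued point supported at $z$ is $\sim_n$-equivalent to a $k$-point. Every field-valued point supported at $z$ then has this property after an extension of its field. Call $z$ \emph{trivial} if it is $n$-trivial for some $n$.

\begin{lemma}
\label{lemma specialization}
\begin{enumerate}[label=$(\alph*)$]
\item Two $k$-points that are $\sim_n$-equivalent over an extension of $k$ are so over $k$.
\item Let $g \in X(L)$ be supported at $z$, and let $g \sim_n c$ with $c \in X(k)$. For any specialization $z'$ of $z$, some point supported at $z'$ is $\sim_{n+1}$-equivalent to $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
An equality in $\cS^n(X)(L)$ holds over a smooth affine variety $U$. As $U(k) \neq \emptyset$, this proves $(a)$.

For $(b)$, we obtain a dominant morphism $U \to Z = \overline{\{z\}}$ equal to $c$ in $\cS^n(X)(U)$. Extend it to a proper morphism $\overline U \to Z$, with $U$ open and dense in $\overline U$. Let $K$ be an algebraic closure of the residue field of $z'$, and choose a $K$-point of $\overline U$ over $z'$. There is a morphism from a smooth connected $K$-curve to $\overline U_K$ whose image contains this point and meets $U_K$. The henselization of the curve at any closed point is isomorphic to $\cO_0$, so Lemma \ref{lemma paths}$(b)$ applies.
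\end{proof}

The last step of the next proof extracts an affine line from a ghost homotopy, in the spirit of Choudhury and Roy \cite{CR}.

\begin{lemma}
\label{lemma uniform}
If $\dim X \leq 2$, there is $m$ such that every trivial point of $X$ is $m$-trivial.
\end{lemma}

\begin{proof}
We may ignore finitely many points. Closed points are $0$-trivial, and Lemma \ref{lemma specialization}$(b)$ takes care of every irreducible component with trivial generic point. So let $Y$ be a two-dimensional component whose generic point $\eta$ is not trivial. It suffices to treat the set $\Sigma$ of nonclosed points of $Y$ lying on no other component. Let $\Sigma' \subset \Sigma$ consist of the points that support $h(0)$ for some nonconstant $h \colon \A^1_L \to X$, with $L$ an algebraically closed field.

Let $\gamma \in \Sigma'$ be trivial, with corresponding morphism $h$. The generic point of $\A^1_L$ maps to $\gamma$ or $\eta$. It cannot map to $\eta$, since $h(t) \sim_1 h(0)$. So $h$ is a nonconstant morphism to the curve $\overline{\{\gamma\}}_L$. Its image is cofinite and hence contains a $k$-point. Thus $\gamma$ is $1$-trivial.

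If $\eta \in \Sigma'$, spread out $h$ to a morphism $U \times \A^1 \to Y$ that is nonconstant on every fibre and dominant on $U \times \{0\}$. By Chevalley's theorem, $\Sigma \setminus \Sigma'$ is finite, and we are done.

If $\eta \notin \Sigma'$, we show by induction on $n$ that a field-valued point supported in $\Sigma \setminus \Sigma'$ is $\sim_n$-equivalent only to itself. Take an $n$-path with one end, say $\bar g_0$, supported at $\gamma \in \Sigma \setminus \Sigma'$. Then $g_0 \in X(K_0)$ is supported at $\gamma$ or $\eta$. The induction hypothesis gives $f = g_0$, and then $f = g_p$ for all $p$. So the path is a naive homotopy, and it is constant by the definition of $\Sigma'$. This completes the induction, and shows that no point of $\Sigma \setminus \Sigma'$ is trivial.
\end{proof}

\subsection*{Proof of Theorem \ref{theorem stabilization}$(c)$}
Let $m$ be as in Lemma \ref{lemma uniform}, and let $(f,(g_p))$ be an $n$-path over $k$ with $n \geq m+1$. By Lemma \ref{lemma paths}$(a)$, the generic points of $g_0$ and $g_1$ have trivial supports. So there are $c_0, c_1 \in X(k)$ with $g_i \sim_m c_i$ over suitable extensions of $k(t)$. Lemma \ref{lemma specialization} gives $\bar g_i \sim_{m+1} c_i$ over $k$.

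Over a common extension of $k(t)$ we have $c_0 \sim_n f \sim_n c_1$. Hence $c_0 \sim_n c_1$ over $k$, and so $\bar g_0 \sim_n \bar g_1$. Thus $\sim_{n+1}$ and $\sim_n$ agree on $X(k)$ for all $n \geq m+1$. By \eqref{eqn formula}, we may take $N = m+1$. \qed

\begin{remark}
Three questions about the least possible dimension remain open here. We do not know whether Theorem \ref{theorem stabilization}$(c)$ holds over fields that are not algebraically closed, whether a smooth threefold can replace the fourfold in Theorem \ref{theorem infinite}, or whether normal surfaces can replace the threefolds in Theorem \ref{theorem connected}$(b)$.
\end{remark}

\end{document}
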